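\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ep}{\epsilon}
\newcommand{\age}{\mathrm{age}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\inner}[1]{\langle #1\rangle}
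\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Open/closed correspondence in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a semi-projective toric Calabi-Yau 3-orbifold with Aganagic-Vafa branes, inner or outer, framed by a one-parameter subgroup that need not be generic. We show that every open Gromov-Witten invariant of $X$, in any genus and with any winding profile, is a closed Gromov-Witten invariant of $\tX_r\times\bC$, where $\tX_r$ is a toric Calabi-Yau 4-orbifold and $r$ is a large integer. For outer branes, and for all branes in genus zero, it is a closed invariant of $\tX_r$ itself. For every $r\ge1$ we also express the all-genus closed potential of $\tX_r\times\bC$ exactly in terms of the open potential of $X$. The disk correspondence of Liu and Yu is the leading term of this identity at $r=1$.
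\end{abstract}
\maketitle

\section{Introduction}

Mayr \cite{Mayr} and Lerche-Mayr \cite{LM} predicted that counts of disks in a toric Calabi-Yau 3-fold $X$ with boundary on an Aganagic-Vafa brane $L$ agree with counts of rational curves in a toric Calabi-Yau 4-fold $\tX$. Liu and Yu \cite[Theorem 1.1]{LY21} proved this \emph{open/closed correspondence} for smooth $X$, an outer brane, and a generic integer framing. They later allowed orbifolds and all rational framings \cite{LY22}, and noted there that disks on an inner brane can be treated as well. Yu-Zhang-Zong \cite{YZZ} treated $s$ outer branes with one boundary circle on each, using a closed geometry of dimension $3+s$.

These results concern genus zero and at most one boundary circle per brane. In this paper we remove both restrictions, for inner and outer branes alike.

\subsection{Main result: open/closed correspondence in all genera}
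Let $X$ be a semi-projective toric Calabi-Yau 3-orbifold with Calabi-Yau torus $T'\cong(\bC^*)^2$. Consider finitely many Aganagic-Vafa branes in $X$. A \emph{framing} is a cocharacter $\sv$ of $T'$ that acts nontrivially on each invariant line meeting a brane. The open Gromov-Witten invariant
$$
N_{g,\beta}(\vec\gamma;\vec\eta)\in\bQ
$$
counts bordered curves of genus $g$ whose $\ell$ boundary circles lie on prescribed branes, in prescribed homology classes $\vec\eta=(\eta_1,\dots,\eta_\ell)$. Several circles may lie on the same brane, and on an inner brane they may wind in both directions. Here $\beta$ is the degree of the closed part of the curve, and $\vec\gamma$ is a list of twisted classes of age one, empty if $X$ is smooth.

The level sets of $\sv$ through the branes subdivide the moment polyhedron of $X$. This defines a toric degeneration of $X$ over $\bC$, whose total space $\tX$ is a toric Calabi-Yau 4-orbifold. In the setting of \cite{LY21} it contains the 4-fold of that paper as an open subset. The multiple $r\sv$ defines the same open invariants but a different 4-orbifold $\tX_r$.

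The torus $\bT=T'\times\bC^*$ acts on $\tX_r$. We write $(\xi,\ep)$ for a point of its Lie algebra, where $\ep$ is the weight on the base of the degeneration. With weight $-\ep$ on the second factor, $\bT$ preserves the volume form of
$$
Z_r:=\tX_r\times\bC.
$$
The data $(\beta,\vec\eta)$ determine a curve class $\tbeta$ of $\tX_r$ and localized Chen-Ruan classes $\vec\phi=(\phi_1,\dots,\phi_\ell)$ of degree $4$.

\begin{theorem}[See Theorem \ref{thm:Numerical}]\label{thm:Intro}
Fix $g\ge0$, $\ell\ge1$, $\beta$, $\vec\gamma$ and $\vec\eta$. For all sufficiently large $r$ the following hold.
\begin{enumerate}
\item On the plane $\xi\in\bC\sv$,
$$
\inner{\vec\gamma,\vec\phi}^{Z_r}_{g,\tbeta}=(-1)^{g-1}\ep^{2g-2+\ell}\,N_{g,\beta}(\vec\gamma;\vec\eta).
$$
\item Let $N^{\tX_r}_{g,\tbeta}\in\bQ$ be the value of the closed invariant $\inner{\vec\gamma,\vec\phi}^{\tX_r}_{g,\tbeta}$ at the cocharacter that fixes a chosen component of the central fiber. Then $N^{\tX_r}_{g,\tbeta}$ is a polynomial in $r$ of degree at most $g$, with constant term $N_{g,\beta}(\vec\gamma;\vec\eta)$.
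\item Suppose that $g=0$, or that the branes are outer and placed far out on their lines. Then
$$
N_{g,\beta}(\vec\gamma;\vec\eta)=N^{\tX_r}_{g,\tbeta}.
$$
\end{enumerate}
\end{theorem}

The component in (2) is chosen to contain a torus-fixed point coming from $X$. Open invariants do not depend on the position of a brane along its line, so the placement in (3) is no restriction. All closed invariants in the theorem are primary.

\subsection{Correspondence of potentials}
For a fixed $r$, and in particular for the original 4-fold, one closed invariant receives contributions from many open invariants. We determine these contributions exactly.

\begin{theorem}[See Theorem \ref{thm:Potential}]\label{thm:IntroPotential}
For every $r\ge1$, the all-genus $\bT$-equivariant potential of $Z_r$ is obtained from the all-genus open potential of $X$ by an explicit substitution for the boundary variables. If two branes lie on the same line, an explicit annulus term is added. No restriction of the weights of $\bT$ is needed.
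\end{theorem}

Here is the result in the setting of \cite{LY21}. Write $N^{X,L,f}_{g,\beta,\mu}$ for the open invariant whose winding profile is the partition $\mu$, with signs chosen to extend those of \cite{LY21}. In the notation of that paper, $\ep=\su_4$, and we put $a=\su_2-f\su_1$.

\begin{corollary}\label{cor:Smooth}
Let $(X,L,f)$ and $\tX=\Tot(\cO_Y(-D))$ be as in \cite{LY21}, with any $f\in\bZ$. Let $\tbeta$ correspond to $\beta+d[B]$, where $B$ is the basic disk and $d>0$. Then
\begin{equation}\label{eqn:Smooth}
\sum_{g\ge0}\hbar^{2g-2}\inner{\ }^{\tX\times\bC}_{g,\tbeta}
=\sum_{g\ge0}\sum_{\mu\vdash d}(-\ep^2\hbar^2)^{g-1}\frac{N^{X,L,f}_{g,\beta,\mu}}{|\Aut(\mu)|}\prod_{i=1}^{\ell(\mu)}\frac{\ep\hbar}{2\sinh(\mu_ia\hbar/2)}.
\end{equation}
In particular,
\begin{equation}\label{eqn:GenusZero}
\inner{\ }^{\tX}_{0,\tbeta}=\sum_{\mu\vdash d}\frac{\ep^{\ell(\mu)-1}}{a^{\ell(\mu)}}\cdot\frac{N^{X,L,f}_{0,\beta,\mu}}{|\Aut(\mu)|\prod_i\mu_i}.
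\end{equation}
\end{corollary}

Setting $\ep=0$ in \eqref{eqn:GenusZero} and multiplying by $da$ gives the identity $dN^{\tX}_{\tbeta,0}=N^{X,L,f}_{\beta,d}$ of Liu and Yu. The leading term of \eqref{eqn:Smooth} at $\ep=0$ involves only this disk invariant, whatever the genus on the left. To see the other open invariants one must therefore keep $\ep$.

\subsection{The basic example}
Let $X=\bC^3$, $f=1$ and $d=2$, so that $\tX=\Tot(\cO_{\bP^1}(1)\oplus\cO_{\bP^1}(-2)\oplus\cO_{\bP^1}(-1))$. The three fixed loci in genus zero give
$$
\frac{(3\su_1+2a)(\su_1+2\ep)}{8a\su_1^2}-\frac{\ep(\su_1+a)(2\su_1+a)}{4a^2\su_1^2}-\frac{\su_1+\ep}{4\su_1^2}=\frac{3}{8a}-\frac{\ep}{2a^2}.
$$
The variable $\su_1$ cancels. The result agrees with \eqref{eqn:GenusZero}, since the disk invariant is $3/4$ and the annulus invariant of profile $(1,1)$ is $-1$.

\subsection{Our techniques}
Each brane gives a new torus-fixed point of $Z_r$, at which two tangent weights $\pm a$ are opposite. By Mumford's relation, a localization vertex at such a point carries a power of $a$ determined by its topology. For large $r$ this power is never negative, and the graphs that survive at $a=0$ are exactly the graphs of the open theory. This gives Theorem \ref{thm:Intro}.

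For Theorem \ref{thm:IntroPotential} we show that the closed invariants have poles only along $a=0$ and $\ep=0$, so they are polynomials along every line in the direction $\sv$. They also have a finite limit at infinity on such a line. Hence they equal that limit, which we compute with the $\lambda_g$ formula.

\subsection{Related work and scope}
Several ideas used here come from elsewhere. The comparison of graphs follows \cite{LY21}. The relation between Calabi-Yau 4-folds and symplectic cuts along branes appears in work of Cassia-Longhi-Zabzine \cite{CLZ}. The use of large orbifold structures to impose contact orders, with a constant term in $r$ in higher genus, comes from \cite{ACW,TY,FWY}. Calabi-Yau 5-folds with a pair of opposite weights are studied by Brini-Schuler \cite{BS} and Schuler \cite{Schuler}, who applies Mumford's relation vertex by vertex. We expect that the smooth case, Corollary \ref{cor:Smooth}, can also be derived from his vertex formalism. Our argument uses no formula for the topological vertex, which is why it applies to all orbifolds. It is a rigidity argument in the spirit of \cite[Theorem 4.8]{LLLZ} and \cite{NO}.

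There are all-genus dualities of a different kind, whose closed side is another 3-fold. Gomis-Okuda \cite{GO} obtain closed partition functions by specializing the holonomy of branes. Zhou \cite{Zhou} identifies one-row LMOV invariants of an outer brane in a local toric Fano surface with Gopakumar-Vafa invariants of a blowup.

As in \cite{LY21,LY22,YZZ}, all our invariants are defined by localization. All branes are framed by one cocharacter, as with the parallel framings of \cite{YZZ}. The lower bound for $r$ in Theorem \ref{thm:Intro} depends on the curve class but not on the genus. The cocharacter in part (2) does not preserve the volume form of $\tX_r$.

\subsection{Organization of the paper}
Section \ref{sect:Geometry} constructs $\tX$. Section \ref{sect:GW} defines the invariants and analyzes their localization formulas. Section \ref{sect:Corr} proves the correspondences.

\section{Toric geometry and constructions}\label{sect:Geometry}

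\subsection{Notations}
We describe a semi-projective toric orbifold by a simple polyhedron and its primitive inward normals. A vertex $o$ is a torus-fixed point. Its stabilizer $G_o$, written additively, is the quotient of the cocharacter lattice by the normals at $o$. The tangent weights $w_i$ at $o$ form the basis dual to these normals. For $k\in G_o$ we put
$$
\age_i(k)=\{w_i(k)\},\qquad\age(k)=\sum_i\age_i(k),
$$
where $\{\cdot\}$ is the fractional part. We write $T_o^k$ for the $k$-invariant part of the tangent space $T_o$. A class $\gamma$ in localized equivariant Chen-Ruan cohomology is specified by its restrictions $\gamma|_{(o,k)}$.

\subsection{Open geometry}
Let $N\cong\bZ^3$, with dual lattice $M$. Let $X$ be given by a simple polyhedron
$$
\Delta=\{m\in M_\bR:\inner{m,b_i}\ge-\kappa_i\text{ for all }i\}
$$
with at least one vertex, where $\inner{u,b_i}=1$ for some $u\in M$ and all $i$. Put $N'=\ker u$ and $T'=N'\otimes\bC^*$. We call the vertices of $\Delta$ \emph{bulk points} and its edges \emph{legs}. A twisted sector of age one is indexed by a lattice point $b$ of the fan with $\inner{u,b}=1$, different from all $b_i$. Its unit is denoted $\mathbf 1_b$.

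For each leg $\tau$ we order its two normals $b_2^\tau,b_3^\tau$ once and for all, and put
$$
H_\tau=N/(\bZ b_2^\tau+\bZ b_3^\tau).
$$
This group has rank one. It is the fundamental group of the orbit of $\tau$, and of any Aganagic-Vafa brane meeting that orbit. A \emph{winding} on $\tau$ is an element $\eta\in H_\tau$ of infinite order. We put
$$
A_\eta=|H_\tau/\bZ\eta|.
$$
A winding orients $\tau$ in the direction in which $\inner{\cdot,\eta}$ increases. If the oriented leg has an initial point $p_\eta$, we call $\eta$ a \emph{disk winding}. It is then the boundary class of an invariant orbifold disk centered at $p_\eta$.

Fix a nonzero $\sv\in N'$, not necessarily primitive. Fix also $c_1<\dots<c_J$ such that the \emph{walls} $\inner{m,\sv}=c_j$ contain no bulk point. The walls divide $\Delta$ into \emph{chambers} $0,\dots,J$, numbered in increasing order. A point $q$ where a wall meets a leg is a \emph{brane point}, and a leg containing a brane point is a \emph{cut leg}. A brane point is the position of an Aganagic-Vafa brane, inner if the leg is bounded and outer otherwise. After a small displacement, any finite set of branes framed by $\sv$ is contained in a set arising in this way.

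For a cut leg $\tau$, the vectors $\sv,b_2^\tau,b_3^\tau$ form a basis of $N_\bQ$. Let $s_\tau,a_\tau,a'_\tau$ be the dual basis, so that $a_\tau+a'_\tau=u$. On $N'$, all the $a_\tau$ are nonzero multiples of one linear form $a$ with $a(\sv)=0$.

\subsection{Closed geometry}
Let $\tX$ be the toric orbifold with lattice $N\oplus\bZ$ and polyhedron
$$
\tDelta=\Big\{(m,m_4)\in\Delta\times\bR:\ m_4\ge\sum_{j=1}^J\max(0,\inner{m,\sv}-c_j)\Big\}.
$$
The normals are the $(b_i,0)$, together with $(-j\sv,1)$ for $j=0,\dots,J$. The latter correspond to the components of the central fiber of the map $\tX\to\bC$ given by the last coordinate. All normals pair to $1$ with $(u,1)$, so $\tX$ is Calabi-Yau. The vertices of $\tDelta$ lie over the bulk points and the brane points, and we use the same names for them. Its bounded edges are the \emph{segments}, which join consecutive such points on a leg, and the \emph{wall lines}, which lie over a wall.

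Write $(\xi,\ep)\in N_\bC\oplus\bC$ for a point of the Lie algebra of the dense torus. Let $Z=\tX\times\bC$, with weight $-\ep$ on $\bC$. The subtorus $\bT$ is given by $u(\xi)=0$. Expanding $(\xi,\ep)$ in the normals at each vertex gives the following tangent weights of $Z$.
\begin{itemize}
\item At a bulk point in chamber $j$, they are $\ep$, $-\ep$, and the three weights of $X$ evaluated at $\xi+j\ep\sv$. The stabilizer is the same as in $X$.
\item At a brane point $q$ on the leg $\tau$ and the $j$-th wall, they are $a_\tau$, $a'_\tau$, $-\ep$ and
\begin{equation}\label{eqn:y}
y_+=s_\tau+j\ep,\qquad y_-=-s_\tau-(j-1)\ep.
\end{equation}
Here $y_+$ points along $\tau$ into chamber $j$, and $y_-$ into chamber $j-1$. The stabilizer is $G_q=H_\tau/\bZ\sv$.
\end{itemize}
Thus on $\bT$ the five weights always split into an opposite pair and a triple with sum zero. The pair is $\pm\ep$ at a bulk point and $\pm a_\tau$ at a brane point.

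For $k\in G_q$ put
$$
\vartheta(k)=\{s_\tau(k)\},\qquad\nu(k)=\{a_\tau(k)\}+\{a'_\tau(k)\}\in\{0,1\}.
$$
If $\vartheta(k)\ne0$, let $\phi_{q,k}$ be the class with restriction $a_\tau^{1-\nu(k)}$ at $(q,k)$ and zero elsewhere. We also write $\mathbf 1_b$ for the unit of the sector $(b,0)$ of $\tX$. At a brane point it can be nonzero only on elements with $\vartheta=0$ and $\nu=1$. \emph{All insertions below are of the form $\mathbf 1_b$ or $\phi_{q,k}$.}

Replacing $(\sv,c_j)$ by $(r\sv,rc_j)$ gives $\tX_r$ and $Z_r$. The walls and the forms $a_\tau,a'_\tau$ are unchanged, and $s_\tau$ is divided by $r$.

\subsection{Second homology groups}
Intersection with the toric divisors identifies $H_2(\tX;\bQ)$ with the space of linear relations among the normals. The relations among the $b_i$ form the subspace $H_2(X;\bQ)$.

Let $\eta$ be a winding on $\tau$, and let $o,o'$ be bulk or brane points on $\tau$ with $\inner{o'-o,\eta}>0$. Expand $(\eta,0)$ in the normals at $o$ and at $o'$, and subtract the second expansion from the first. The resulting relation is a class $[\eta;o,o']$. It is additive under concatenation along $\tau$, and it is the class of the chain of invariant covers of type $\eta$ from $o$ to $o'$. If $o$ and $o'$ are both bulk points, it is also the class of the cover of type $\eta$ in $X$. The K\"ahler class given by $\tDelta$ assigns to it the area
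\begin{equation}\label{eqn:Area}
\inner{o'-o,\eta},
\end{equation}
which is the same for all $\tX_r$.

\section{Gromov-Witten invariants and localization computations}\label{sect:GW}

\subsection{Decorated graphs}
We recall virtual localization \cite{GP} for a toric orbifold, in the form of \cite[Theorem 137]{Liu}. The fixed loci are indexed by connected decorated graphs $\Gamma$. A vertex $v$ carries a fixed point $o$, a genus $g_v$, and $n_v$ markings, each with an element $k_i\in G_o$. An edge $e$ is an invariant cover of a compact invariant line. Let $A_e$ be the order of its automorphism group.

A flag $F$ at $v$ has a monodromy $k_F\in G_o$ and a local degree $d_F\in\bQ_{>0}$. Its weight is $\omega_F=w_1/d_F$, where $w_1$ is the tangent weight of the line at $o$. We have $\age_1(k_F)=\{d_F\}$, and $\sum_ik_i=\sum_Fk_F$ at each vertex. An edge along a leg from $o$ to $o'$ is given by a winding $\eta$ pointing from $o$ to $o'$. We denote its flags by $(o,\eta)$ and $(o',-\eta)$. For $F=(o,\eta)$,
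$$
k_F=\eta\in G_o,\qquad d_F=w_1(\eta),\qquad A_e=A_\eta=d_F|G_o|.
$$

With insertions $\gamma_i$, the contribution of $\Gamma$ is
\begin{equation}\label{eqn:Localization}
\frac1{|\Aut(\Gamma)|}\prod_e\frac{\bh(e)}{A_e}\prod_vI(v),\qquad
I(v)=\int_{\Mbar_v}\frac{\prod_i\gamma_i|_{(o,k_i)}}{e(R\pi_*T_o)}\prod_F\frac{|G_o|\,e(T_o^{k_F})}{\omega_F-\psi_F}.
\end{equation}
Here $\bh(e)$ is the Euler class of the moving part of $H^1-H^0$ of the tangent bundle pulled back to the cover. The space $\Mbar_v$ parametrizes twisted stable maps to $BG_o$ with monodromies $-k_F$ and $k_i$. It has degree $|G_o|^{2g_v-1}$ over the moduli space of stable curves, from which the $\psi$-classes are pulled back. At an unstable vertex we read $e(R\pi_*T_o)$ as $e(T_o^{k_F})$, and the integral as $|G_o|^{-1}$ times the corresponding one of
$$
\int_{\Mbar_{0,1}}\frac1{\omega-\psi}=\omega,\quad
\int_{\Mbar_{0,2}}\frac1{\omega-\psi}=1,\quad
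\int_{\Mbar_{0,2}}\frac1{(\omega_1-\psi_1)(\omega_2-\psi_2)}=\frac1{\omega_1+\omega_2}.
$$

For a flag $F$ and a tangent direction $i$ put $x_i=w_i/\omega_F-\age_i(k_F)$. In particular $x_1=\floor{d_F}$. Primes will refer to the other flag of the same edge, so that $\omega'=-\omega$. The line bundle in direction $i$ pushes forward to a line bundle of degree $m_i=x_i+x'_i\in\bZ$ on the coarse curve. Its cohomology has weights
\begin{equation}\label{eqn:Weights}
H^0:\ (x_i-n)\omega\quad(0\le n\le m_i),\qquad H^1:\ (x_i-n)\omega\quad(m_i<n<0).
\end{equation}

We use two known results on Hodge integrals. The first is Mumford's relation \cite{Mumford} in its orbifold form \cite{BGP}. Suppose that $L$ and $L'$ are dual characters of $G_o$, with weights $w$ and $-w$. Then
\begin{equation}\label{eqn:Mumford}
\frac1{e(R\pi_*L)\,e(R\pi_*L')}=w^{\rho(L)}(-w)^{\rho(L')},
\end{equation}
where $\rho(L)=g_v-1+\sum_F\age_L(-k_F)+\sum_i\age_L(k_i)$. For any finite abelian group this follows from $\mathrm{ch}_n(R\pi_*L')=(-1)^{n+1}\mathrm{ch}_n(R\pi_*L)$, $n\ge1$, which is the symmetry of the Bernoulli polynomials in the Riemann-Roch formula of \cite{Tseng}. The second is the $\lambda_g$ formula \cite{FP}:
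\begin{equation}\label{eqn:Lambda}
\int_{\Mbar_{h,n+1}}\frac{\lambda_h}{\omega-\psi_1}=\frac{\alpha_h}{\omega^{2h-1+n}},\qquad\sum_{h\ge0}(-1)^h\alpha_hz^{2h}=\frac{z}{2\sinh(z/2)}.
\end{equation}
Both identities also hold in the unstable cases.

We will allow an extra insertion of the class $c_\zeta=\sum_i(-\zeta)^i\lambda_i$. Its only effect on \eqref{eqn:Localization} is to insert $c_\zeta$ in each $I(v)$. Unless stated otherwise, $\zeta=0$.

\subsection{Open invariants of $X$}
At a flag along a leg $\tau$, direction $1$ is along the leg, and directions $2,3$ are dual to $b_2^\tau,b_3^\tau$. For $x+y\in\bZ_{\le0}$ put
$$
R(x,y)=\frac{\Gamma(-y)}{\Gamma(1+x)}=\begin{cases}1/x&\text{if }x+y=0,\\ \prod_{n=1}^{-x-y-1}(x+n)&\text{if }x+y<0.\end{cases}
$$
Then $R(y,x)=(-1)^{x+y+1}R(x,y)$.

\begin{lemma}\label{lem:Pair}
Let $i,j$ be normal directions of an edge such that $n=x_i+x_j$ and $n'=x_i'+x_j'$ are nonpositive integers. Their joint contribution to $\bh(e)$ is
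$$
(-1)^{m_j+1}\cdot\omega^{-n-1}R(x_i,x_j)\cdot(\omega')^{-n'-1}R(x_i',x_j').
$$
\end{lemma}

\begin{proof}
By \eqref{eqn:Weights}, direction $i$ contributes $\omega^{-m_i-1}\Gamma(-x_i')/\Gamma(1+x_i)$. Computed from the other end, direction $j$ contributes $(\omega')^{-m_j-1}\Gamma(-x_j)/\Gamma(1+x_j')$. The product is
$$
\omega^{-m_i-1}(\omega')^{-m_j-1}R(x_i,x_j)R(x_j',x_i').
$$
Now use $m_i+m_j=n+n'$, $\omega'=-\omega$, and the symmetry of $R$.
\end{proof}

On $X$ we work $T'$-equivariantly, so $x_1+x_2+x_3=-\age(k_F)$ and $x_2+x_3$ is a negative integer. Put
\begin{equation}\label{eqn:EV}
E(F)=\frac{\omega_F^{\age(k_F)-1}R(x_2,x_3)}{\floor{d_F}!},\qquad V(v)=I(v)\prod_FE(F),\qquad m(e)=m_3.
\end{equation}
Direction $1$ contributes $\big(\floor d!\,\floor{d'}!\,\omega^{\floor d}(\omega')^{\floor{d'}}\big)^{-1}$ to $\bh(e)$. Lemma \ref{lem:Pair} then gives $\bh(e)=(-1)^{m(e)+1}E(F)E(F')$. So a graph contributes
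\begin{equation}\label{eqn:CX}
C(\Gamma)=\frac1{|\Aut(\Gamma)|}\prod_e\frac{(-1)^{m(e)+1}}{A_e}\prod_vV(v).
\end{equation}
We use \eqref{eqn:CX} also for graphs with labelled \emph{half-edges}, that is, flags that belong to no edge.

Let $\eta_1,\dots,\eta_\ell$ be disk windings on cut legs, and let $\beta$ be effective or zero, with $(\beta,\ell)\ne(0,0)$. For a disk winding $\eta$, let $\sigma(\eta)$ be the floor of the value of $x_3$ at the flag $(p_\eta,\eta)$ and at $\xi=\sv$. The \emph{open Gromov-Witten invariant} is
\begin{equation}\label{eqn:Open}
N_{g,\beta}(\vec\gamma;\vec\eta)=\prod_{i=1}^\ell\frac{(-1)^{\sigma(\eta_i)+1}}{A_{\eta_i}}\cdot\Big(\sum_\Gamma C(\Gamma)\Big)\Big|_{\xi=\sv}.
\end{equation}
The sum is over graphs of genus $g$ and degree $\beta$, with insertions $\vec\gamma$ and half-edges $(p_{\eta_i},\eta_i)$. Proposition \ref{prop:Poles} shows that it is regular at $\sv$. It is homogeneous of degree zero by Lemma \ref{lem:Vertex}, so $\sv$ and $r\sv$ give the same number.

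Formula \eqref{eqn:Open} is the usual localization definition \cite{KL,FL,FLT}, with disk factor $\pm E(F)/A_\eta$; see \cite{FLYZ} for several branes. The sign attached to a boundary circle depends on an orientation convention. In the setting of \cite{LY21} we have $x_2=fd$ and $x_3=-(f+1)d$ at $\sv$, and the disk invariant used there is $(-1)^{d+1}$ times ours. Accordingly, in Corollary \ref{cor:Smooth} we set
\begin{equation}\label{eqn:Sign}
N^{X,L,f}_{g,\beta,\mu}=(-1)^{|\mu|+\ell(\mu)}N_{g,\beta}(\emptyset;\mu).
\end{equation}

The next lemma will be applied both to $X$ and to the triple of weights at a brane point.

\begin{lemma}\label{lem:Vertex}
Take three pairwise non-proportional weights with sum zero, and a finite abelian group acting on the three directions with determinant one. Let $V(v)$ be given by \eqref{eqn:EV}, for a vertex with at least one flag and with constant insertions. Then $V(v)$ has poles only along the hyperplanes $\omega_F=0$, where $F$ is a flag at $v$. Its coefficient of $\zeta^j$ is homogeneous of degree $j+\sum_i(\age(k_i)-1)$.
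\end{lemma}

\begin{proof}
A flag contributes degree $\dim T^{k_F}+\age(k_F)-2=1-\age(-k_F)$. The rank of $-R\pi_*T$ is $3g_v-3+\sum_F\age(-k_F)+\sum_i\age(k_i)$. Adding these and subtracting $\dim\Mbar_v=3g_v-3+\val(v)+n_v$ gives the degree.

A weight $w_i$ occurs in $R^0\pi_*T$ at most once, and only if all monodromies act trivially in direction $i$. In that case $w_i$ divides $e(T^{k_F})$ for every $F$, so it cancels. The only other possible pole is $\omega_1+\omega_2$, at an unmarked bivalent vertex of genus zero whose flags $F_1,F_2$ lie in different directions.

Renumber these directions as $1,2$, which changes the factors $E$ only by signs. Let the local degrees be $d_1\ge d_2$, and put $k=k_{F_1}=-k_{F_2}$. Then $\age_2(k)=\ceil{d_2}-d_2$, and $E(F_1)$ contains the factors $x_2+n$ for $1\le n\le n_0$, where
$$
n_0=\floor{d_1}+\age(k)-1=\ceil{d_2}+\big(d_1-d_2+\age_3(k)-1\big).
$$
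If $d_1>d_2$, the integer in parentheses is nonnegative. So $E(F_1)$ contains the factor $x_2+\ceil{d_2}=d_2(\omega_1+\omega_2)/\omega_1$. If $d_1=d_2$, integrality forces $\age_3(k)=0$. Then $e(T^k)$ contains the factor $w_3=-d_1(\omega_1+\omega_2)$. In both cases the pole cancels.
\end{proof}

\subsection{Closed invariants of $\tX$ and $Z$}
For $\tbeta\neq0$ we define the closed invariants $\inner{\cdots}^{\tX}_{g,\tbeta}$ and $\inner{\cdots}^Z_{g,\tbeta}$ by \eqref{eqn:Localization} for the dense torus of $\tX$, followed by restriction to $u=0$. The factor $\bC$ inserts the class $(-\ep)^{g-1}c_{-1/\ep}$. Mumford's relation $c_\zeta c_{-\zeta}=1$ therefore gives
\begin{equation}\label{eqn:FourFive}
\inner{\cdots;c_{1/\ep}}^Z_{g,\tbeta}=(-\ep)^{g-1}\inner{\cdots}^{\tX}_{g,\tbeta}.
\end{equation}
So it is enough to study $Z$ with the insertion $c_\zeta$. The restriction to $u=0$ is justified by the following lemma.

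\begin{lemma}\label{lem:Wall}
No graph contribution has a pole along $u=0$. The contribution vanishes on $u=0$ if some edge covers a wall line.
\end{lemma}

\begin{proof}
Each factor in a denominator of \eqref{eqn:Localization} is a tangent weight, or a combination of a flag weight and one other tangent weight at the same point. At a bulk point $u=w_1+w_2+w_3$, and at a brane point $u=a_\tau+a_\tau'$. Hence a multiple of $u$ can arise in only two ways: from $H^0$ of an edge over a wall line, in the normal direction inside the wall; or from an unstable bivalent vertex that joins two different wall lines.

For an edge over a wall line, the normal direction inside the wall has $x=u/\omega-\ceil d$ and $m=-\ceil d-\ceil{d'}$. By \eqref{eqn:Weights}, its $H^0$ is zero and its $H^1$ contains the weight $u$. So each such edge gives a factor $u$ in the numerator.

The intersection of $\Delta$ with a wall is an unbounded polygon, so the wall lines of one wall form a path. Order this path. To each bivalent vertex as above, assign its edge over the later of the two lines. This assignment is injective, and it misses all edges over the first line that is covered. So there are more factors $u$ in the numerator than in the denominator whenever a wall line is covered.
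\end{proof}

From now on $u=0$ and all edges cover segments. At a flag of $Z$, let direction $4$ be the remaining direction of $\tX$, and let direction $5$ be that of $\bC$. Put
$$
\tE(F)=\frac{\omega_F^{\age(k_F)-2}R(x_2,x_3)R(x_4,x_5)}{\floor{d_F}!},\qquad\tV(v)=I(v)\prod_F\tE(F).
$$
At a bulk point $x_4+x_5=0$. At a brane point $x_2+x_3=-\nu(k_F)$ and $x_4+x_5=-\ceil{d_F}$. Thus Lemma \ref{lem:Pair} applies to both pairs. Since $m_5=0$, a graph contributes
\begin{equation}\label{eqn:CZ}
\frac1{|\Aut(\Gamma)|}\prod_e\frac{(-1)^{m(e)}}{A_e}\prod_v\tV(v).
\end{equation}

At a bulk point in chamber $j$, we have $\tE=E/\ep$, and $e(T^{k_F})$ gains a factor $-\ep^2$. By \eqref{eqn:Mumford},
\begin{equation}\label{eqn:Bulk}
\tV(v)=(-\ep^2)^{g_v-1}(-\ep)^{\val(v)}\,V(v)\big|_{\xi\mapsto\xi+j\ep\sv}.
\end{equation}

At a brane point, let $W(v)$ be the three-dimensional factor \eqref{eqn:EV} formed from the weights $y_+,y_-,-\ep$, with all insertions equal to $1$. In the two remaining directions, each flag contributes
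$$
(-a_\tau^2)^{1-\nu(k_F)}a_\tau^{\nu(k_F)-1}=(-a_\tau)^{1-\nu(k_F)},
$$
and each nonzero insertion equals $a_\tau^{1-\nu(k_i)}$. Together with \eqref{eqn:Mumford} this gives
\begin{equation}\label{eqn:Brane}
\tV(v)=(-1)^{\varsigma(v)}a_\tau^{2g_v-2+\val(v)+n_v}\,W(v),
\end{equation}
where
$$
\varsigma(v)=g_v-1+\val(v)-\sum_F\age_3(k_F)+\sum_i\age_3(k_i).
$$

\subsection{Cancellation of poles}
The \emph{multidegree} of a graph records the total degree of its edges over each compact invariant line.

\begin{proposition}\label{prop:Poles}
Fix the genus, the insertions, the multidegree and, in the case of $X$, the half-edges. Assume that the multidegree is nonzero or that there is a half-edge. Let $S$ be the sum of the contributions of all graphs with these data, with $c_\zeta$ inserted.
\begin{enumerate}
\item For $X$, the poles of $S$ lie along the hyperplanes $\omega_F=0$, where $F$ is a half-edge.
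\item For $Z$, the poles of $S$ lie along $a=0$ and $\ep=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
All denominators are products of rational linear forms. Let $w$ be such a form, not proportional to one listed in the statement. Call a bounded leg of $X$, or a segment of $Z$, \emph{parallel} if its weight is proportional to $w$. Two parallel lines never meet.

Cut each graph at all edges that do not cover a parallel line. Group together the graphs whose components are glued in the same pattern and have the same genera, markings, cut flags and multidegrees. The sum over one group is a constant times a product with one factor for each component. We show that no factor has a pole along $w=0$.

If the component is a single vertex, this follows from Lemma \ref{lem:Vertex}, together with \eqref{eqn:Bulk} and \eqref{eqn:Brane} in the case of $Z$.

Otherwise the component has positive degree $\beta_l$ over one parallel line $l$. Let $N_l$ be the normal bundle of $l$. Let $F$ run over the cut flags and half-edges of the component. Their factors $E(F)$ or $\tE(F)$ have no pole along $w=0$. Apart from these, the sum over all possible components is the localization expansion of
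\begin{equation}\label{eqn:Cluster}
\int_{[\Mbar_{h,n}(l,\beta_l)]^{\vir}}\frac{c_\zeta\prod_i\ev_i^*\gamma_i}{e(R\pi_*N_l)}\prod_F\frac{\ev_F^*\theta_F}{\omega_F-\psi_F}.
\end{equation}
Here, for a flag $F$ at $o$, the class $\theta_F$ has restriction $|G_o|e(T_o^{k_F})$ at $(o,-k_F)$ and zero elsewhere.

The class $\theta_F$ is a polynomial multiple of the class of a point in the inertia stack of $l$, so it is defined without localization. The same holds for $\phi_{q,k}|_l$, since $\vartheta(k)\ne0$ makes $(q,k)$ an isolated point of that inertia stack. The classes $\mathbf 1_b$ need no localization either.

A finite cover of the subtorus $w=0$ acts trivially on $l$, and has nonzero weights on $N_l$ and on each $\omega_F$. Hence the integrand of \eqref{eqn:Cluster} is defined after inverting only polynomials prime to $w$. The moduli space is proper, so the integral has no pole along $w=0$.
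\end{proof}

\subsection{Vertices at brane points}
A vertex at a brane point $q$ is a \emph{transit} if it has genus zero, no markings, and exactly two flags, of the form $(q,\eta)$ and $(q,-\eta)$. It is a \emph{cap} if it has one flag and all its insertions are of the form $\phi_{q,k}$.

\begin{lemma}\label{lem:Limit}
Let $v$ be a vertex at a brane point $q\in\tau$. Fix a general $(\xi,\ep)$, replace $\xi$ by $\xi+s\sv$, and let $s\to\infty$.
\begin{enumerate}
\item If $v$ is a transit with winding $\eta$, then $\tV(v)\to(-1)^{\nu(\eta)}A_\eta$.
\item Let $v$ be a cap of genus $h$, with flag $(q,-\eta)$ and insertions $\phi_{q,k_1},\dots,\phi_{q,k_n}$. Put $\delta=s_\tau(\eta)$. Then
$$
\tV(v)\to-(-1)^{h+\varrho}\,\alpha_h(A_\eta a_\tau)^{2h}\frac{(\delta a_\tau)^n}{|\delta|a_\tau},
$$
where $\varrho$ is the integer
\begin{equation}\label{eqn:rho}
\varrho=\varrho(\eta;\vec k)=\delta+\sum_i\vartheta(k_i)+\Big\lfloor\sum_i\{a_\tau'(k_i)\}\Big\rfloor.
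\end{equation}
\item In all other cases $\tV(v)\to0$.
\end{enumerate}
If $|s_\tau(\eta)|<1$, then a transit has $\tV(v)=(-1)^{\nu(\eta)}A_\eta$, and a cap with $h=0$ and $n=1$ has $\tV(v)=1$, without taking a limit.
\end{lemma}

\begin{proof}
In \eqref{eqn:Brane} only $W(v)$ depends on $s$. It is a function of $y_+$ and $y_-$, whose sum is $\ep$. By Lemma \ref{lem:Vertex} it is homogeneous, and its degree is minus the number of insertions $\mathbf 1_b$ at $v$. By \eqref{eqn:y}, $(y_+,y_-)/s\to(1,-1)$.

Direction $5$ contributes the factor $\ep^{\val(v)-1}$ times a polynomial. The only other denominator that can vanish at $\ep=0$ is $\omega_1+\omega_2$ at an unstable bivalent vertex. It vanishes when the two flags point in opposite directions and have equal local degrees. Their windings then have sum in $\bZ\sv$ and are opposite under $s_\tau$, so $v$ is a transit.

Thus, if $v$ is not a transit, $W(v)$ is regular at $\ep=0$. Its limit is zero if $\val(v)\ge2$ or if its degree is negative. This proves (3).

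Consider a flag with weight $w_1=y$ and local degree $d$, and put $\nu'=\ceil d-\floor d$. At $\ep=0$ we have $x_4=-\ceil d$ and $x_5=0$. So the factor $E$ of this flag in $W(v)$ becomes
\begin{equation}\label{eqn:E0}
(-1)^{\ceil d-1}y^{\nu'-1}.
\end{equation}
If $d<1$, this factor equals $1$ for all $\ep$.

For a transit, $\omega_1+\omega_2=\ep/d$. Hence $W(v)$ is $-A_\eta(y_+y_-)^{1-\nu'}$ times the two factors $E$. By \eqref{eqn:E0} it tends to $-A_\eta$, and it equals $-A_\eta$ if $d<1$. Since $\varsigma(v)=1-\nu(\eta)$, this proves the statements on transits.

For a cap, $d=|\delta|$, and the limit of $W(v)$ is its value at $\ep=0$. There direction $5$ contributes $(-1)^h\lambda_h$. By \eqref{eqn:Mumford}, directions $1$ and $4$ contribute
$$
(-y^2)^{1-\nu'}\,y^{2h-2+\nu'+n}\,(-1)^{h-1+\{d\}+\sum_i\age_4(k_i)}.
$$
Combining this with \eqref{eqn:E0} and \eqref{eqn:Lambda}, where $\omega=y/d$, we get
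$$
W(v)\big|_{\ep=0}=(-1)^{d-1+\sum_i\age_4(k_i)}\,\alpha_h\,|G_q|^{2h}d^{2h-1+n}.
$$
We have $\age_4=\vartheta$ on the $k_i$ if $\delta>0$, and $\age_4=1-\vartheta$ if $\delta<0$. In both cases
$$
(-1)^{d+\sum_i\age_4(k_i)}d^n=(-1)^{\delta+\sum_i\vartheta(k_i)}\delta^n.
$$
Finally $\varsigma(v)=h+\floor{\sum_i\age_3(k_i)}$ and $A_\eta=d|G_q|$, which proves (2). If $h=0$, $n=1$ and $d<1$, then $\varsigma(v)=0$ and $W(v)$ is just the factor $E$, which equals $1$.
\end{proof}

\section{Correspondences}\label{sect:Corr}

\subsection{Comparison of graphs}\label{sect:Compare}
When the framing is not generic, an individual graph can have a pole at $\sv$. We avoid this by summing graphs in groups.

Take a graph in $Z$, or a graph in \eqref{eqn:Open}, and cut all its edges that lie on cut legs. The components are single vertices at brane points, and graphs whose vertices are all at bulk points. We call the latter \emph{blocks}. A block lies in one chamber, and it is a graph in $X$ with half-edges on cut legs.

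We sum each block over all graphs with the same genus, insertions, half-edges and multidegree. This gives a \emph{block sum} $S(\xi,\zeta)$. By Proposition \ref{prop:Poles}(1) it is regular at $\xi=\sv$, and by Lemma \ref{lem:Vertex}
\begin{equation}\label{eqn:Scale}
S(t\xi,\zeta)=S(\xi,t\zeta).
\end{equation}
In the open invariants this block sum occurs as $S(\sv,0)$. By \eqref{eqn:Bulk}, in the closed invariants it occurs as $S(\xi+j\ep\sv,\zeta)$, where $j$ is its chamber.

Call a graph in $Z$ \emph{reduced} if all its vertices at brane points are transits or caps. A \emph{chain} in a reduced graph is a maximal sequence of edges joined at transits. It runs along one leg with constant winding $\eta$, from a flag $(o,\eta)$ to a flag $(o',-\eta)$, and it is determined by $(\eta;o,o')$. A reduced graph with no bulk vertex is a single chain with a cap at each end.

If a reduced graph has a bulk vertex, replace each chain between bulk points by an edge, and each chain that ends in a cap by a half-edge. This is a bijection, preserving automorphisms, onto the graphs in $X$ whose half-edges are each equipped with a brane point on the same leg and a cap there.

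\begin{lemma}\label{lem:Compare}
Give each transit the value $(-1)^{\nu(\eta)}A_\eta$, and treat the factors $V(v)$ at bulk vertices as the same symbols for $X$ and for $Z$. Leave out the automorphism factor and the factors of the caps in \eqref{eqn:CZ}.
\begin{enumerate}
\item If a reduced graph corresponds to a graph in $X$ of genus $g$ with $\ell$ half-edges, it contributes $(-\ep^2)^{g-1}\ep^\ell$ times the corresponding term of \eqref{eqn:Open}.
\item A chain of winding $\eta$ with two caps contributes $(-1)^{\nu(\eta)}/A_\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integers $m(e)=x_3+x_3'$ can be evaluated at $(\xi,\ep)=(\sv,0)$. There a flag at a brane point has $x_3=-\age_3(k_F)$, so the two flags of a transit have total $-\nu(\eta)$. This cancels the sign of the transit, while the factor $A_\eta$ of the transit cancels one factor $1/A_e$. Hence a chain contributes $(-1)^m/A_\eta$, where $m$ is the sum of the values of $x_3$ at its two ends.

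If both ends are caps, then $m=-\nu(\eta)$, which proves (2).

If both ends are bulk points, then $m=m(e)$ for the corresponding edge $e$ in $X$. Including the two factors $-\ep$ from \eqref{eqn:Bulk}, the chain gives $-\ep^2$ times the edge factor in \eqref{eqn:CX}. If exactly one end is a cap, then $m$ is an integer obtained from the value of $x_3$ at the bulk end by subtracting a number in $[0,1)$. So $m=\sigma(\eta)$. Including one factor $-\ep$, the chain gives $\ep$ times the half-edge factor in \eqref{eqn:Open}. Part (1) follows, since $g-1$ is $\sum_v(g_v-1)$ plus the number of edges.
\end{proof}

\subsection{Numerical correspondence}
Fix $g\ge0$, $\ell\ge1$, a class $\beta$ that is effective or zero, and a list $\vec\gamma$ of classes $\mathbf 1_b$. Fix brane points $q_1,\dots,q_\ell$, not necessarily distinct, and disk windings $\eta_i$ on their legs. On $\tX_r$ put
$$
\tbeta=\beta+\sum_{i=1}^\ell[\eta_i;p_{\eta_i},q_i],\qquad\phi_i=\phi_{q_i,-\eta_i}.
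$$
The classes $\phi_i$ are defined for large $r$.

\begin{theorem}[Open/closed correspondence]\label{thm:Numerical}
There is a polynomial $\Phi\in\bQ[z_0,\dots,z_J]$ of degree at most $g$, with $\Phi(0)=N_{g,\beta}(\vec\gamma;\vec\eta)$, that has the following properties. It involves $z_j$ only if chamber $j$ contains a bulk point. For all large $r$, the two invariants below are polynomials in $\xi$ and $\ep^{\pm1}$, and at $\xi=s\sv$ they equal
\begin{align*}
\inner{\vec\gamma,\vec\phi}^{Z_r}_{g,\tbeta}&=(-1)^{g-1}\ep^{2g-2+\ell}\,N_{g,\beta}(\vec\gamma;\vec\eta),\\
\inner{\vec\gamma,\vec\phi}^{\tX_r}_{g,\tbeta}&=\ep^{g-1+\ell}\,\Phi\Big(\frac s\ep,\ \frac s\ep+r,\ \dots,\ \frac s\ep+Jr\Big).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eqn:Area}, the area of $\tbeta$ and the area of an edge of given winding do not depend on $r$. So all windings that occur in graphs of class $\tbeta$ lie in a finite set independent of $r$. Add the $\eta_i$ to this set. Take $r$ so large that $|s_\tau(\eta)|<1/2$ for all its members on cut legs, where $s_\tau$ is formed with $r\sv$. Two such windings, or their negatives, that agree in $G_q$ are then equal.

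Insert $c_\zeta$ and sum the blocks. The block sums and the factors $W(v)$ are regular at a general point of the plane $a=0$. By \eqref{eqn:Brane}, each vertex at a brane point contributes in addition the power
$$
a_\tau^{2g_v-2+\val(v)+n_v}.
$$
The exponent is negative only if $(g_v,\val(v),n_v)=(0,1,0)$. This requires $k_F=0$, which our choice of $r$ excludes. So there is no pole along $a=0$. Proposition \ref{prop:Poles}(2) and \eqref{eqn:FourFive} now give the polynomiality.

On $a=0$, only graphs survive in which all vertices at brane points have type $(0,2,0)$ or $(0,1,1)$. In the first type the two windings are opposite in $G_q$, hence opposite, so the vertex is a transit. In the second type the marking has $\vartheta\ne0$, so it carries some $\phi_i$. The vertex is then a cap with flag $(q_i,-\eta_i)$. Each $\phi_i$ is supported at a brane point, so there are exactly $\ell$ caps. By the last statement of Lemma \ref{lem:Limit}, the caps have value $1$ and the transits have the value used in Lemma \ref{lem:Compare}.

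A chain with two caps cannot occur. Its area would be $\inner{q_1-q_2,\eta_1}$, which is less than $\inner{q_1-p_{\eta_1},\eta_1}$ and hence less than the area of $\tbeta$. So the surviving graphs correspond to graphs in $X$ of genus $g$ with half-edges $(p_{\eta_i},\eta_i)$. By the definition of $\tbeta$ these have degree $\beta$. They are exactly the graphs in \eqref{eqn:Open}.

Write \eqref{eqn:Open} in terms of block sums, and replace each $S(\sv,0)$ in chamber $j$ by $S(\sv,z_j)$. Let $\Phi$ be the result. It is independent of $r$ and has the stated constant term and variables. Its degree is at most $g$, since the genera of the blocks add up to at most $g$. Lemma \ref{lem:Compare} and \eqref{eqn:Scale} give
$$
\inner{\vec\gamma,\vec\phi;c_\zeta}^{Z_r}_{g,\tbeta}\Big|_{\xi=s\sv}=(-\ep^2)^{g-1}\ep^\ell\,\Phi\big(\zeta s,\ \zeta(s+r\ep),\ \dots,\ \zeta(s+Jr\ep)\big).
$$
Setting $\zeta=0$ gives the first formula. Setting $\zeta=1/\ep$ and using \eqref{eqn:FourFive} gives the second.
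\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Intro}]
Part (1) is the first formula above. Choose a chamber $j_0$ that contains a bulk point. The cocharacter $(-j_0r\sv,1)$ fixes the corresponding component of the central fiber, and evaluating there gives
$$
N^{\tX_r}_{g,\tbeta}=\Phi\big(-j_0r,\ (1-j_0)r,\ \dots,\ (J-j_0)r\big).
$$
This proves (2). If $g=0$, then $\Phi$ is constant. If the branes are outer and far out, then all bulk points lie in chamber $j_0$. In that case $\Phi$ depends only on $z_{j_0}$, which is set to zero. This proves (3).
\end{proof}

\subsection{Correspondence of potentials}
We return to an arbitrary $\sv$, so the following applies to every $Z_r$. Let $\gamma=\sum_bt_b\mathbf 1_b$ and $\phi=\sum_{q,k}t_{q,k}\phi_{q,k}$, with formal variables as coefficients. Define
\begin{align*}
\cF^Z&=\sum_{g,n\ge0}\sum_{\tbeta\ne0}\frac{\hbar^{2g-2}Q^{\tbeta}}{n!}\inner{(\gamma+\phi)^{\otimes n}}^Z_{g,\tbeta},\\
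\cF^{\mathrm{open}}&=\sum_{g,n\ge0}\sum_{(\beta,\ell)\ne(0,0)}\sum_{\eta_1,\dots,\eta_\ell}\frac{g_s^{2g-2}Q^\beta}{n!\,\ell!}N_{g,\beta}(\gamma^{\otimes n};\vec\eta)\,P_{\eta_1}\cdots P_{\eta_\ell},
\end{align*}
where the $\eta_i$ run over the disk windings on all cut legs. For a brane point $q\in\tau$ and any winding $\eta$ on $\tau$, put
\begin{equation}\label{eqn:K}
K_{q,\eta}=-\frac{|G_q|\,\hbar}{2\sinh(A_\eta a_\tau\hbar/2)}\sum_{n\ge0}\frac{(s_\tau(\eta)a_\tau)^n}{n!}\sum_{k_1+\dots+k_n=-\eta}(-1)^{\varrho(\eta;\vec k)}\,t_{q,k_1}\cdots t_{q,k_n}.
\end{equation}
Here the $k_i$ run over the elements of $G_q$ with $\vartheta(k_i)\ne0$, and $\varrho$ is given by \eqref{eqn:rho}.

\begin{theorem}[Correspondence of potentials]\label{thm:Potential}
Under the substitution
$$
g_s^2=-\ep^2\hbar^2,\qquad P_\eta=\ep\sum_{q\in\tau}K_{q,\eta}\,Q^{[\eta;p_\eta,q]}\qquad(\eta\in H_\tau),
$$
we have
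$$
\cF^Z=\cF^{\mathrm{open}}+\frac1{\hbar^2}\sum_{\tau}\sum_{q<q'}\sum_{s_\tau(\eta)>0}\frac{(-1)^{\nu(\eta)}}{A_\eta}K_{q,-\eta}K_{q',\eta}\,Q^{[\eta;q,q']}.
$$
The last sum is over cut legs $\tau$, pairs of brane points on $\tau$ ordered by their walls, and windings on $\tau$. The identity holds separately in each multidegree.
\end{theorem}

\begin{proof}
Fix the genus, the insertions and the multidegree, and let $S^Z(\xi,\ep)$ be the corresponding finite sum of graph contributions. Fix a general $(\xi,\ep)$. The forms $a$ and $\ep$ are constant along the line $(\xi+s\sv,\ep)$. So Proposition \ref{prop:Poles}(2) shows that $S^Z(\xi+s\sv,\ep)$ is a polynomial in $s$.

Now sum the blocks and let $s\to\infty$. A block sum in chamber $j$ is $S(\xi+(s+j\ep)\sv,0)$. It is homogeneous of degree zero and regular at $\sv$, so it tends to $S(\sv,0)$. The vertices at brane points have finite limits by Lemma \ref{lem:Limit}. Hence the polynomial has a finite limit. It is therefore constant, and $S^Z(\xi,\ep)$ equals that limit.

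By Lemma \ref{lem:Limit}, only reduced graphs contribute to the limit, and their transits have the value used in Lemma \ref{lem:Compare}. Consider the caps with a given flag $(q,-\eta)$. Sum their limits over the genus $h$ and the insertions, with weight $\hbar^{2h}t_{q,k_1}\cdots t_{q,k_n}/n!$. By \eqref{eqn:Lambda} and the equality $A_\eta=|s_\tau(\eta)|\,|G_q|$, the sum is $K_{q,\eta}$.

By Lemma \ref{lem:Compare}(1), the reduced graphs with a bulk vertex then sum to $\cF^{\mathrm{open}}$ under the stated substitution. By Lemma \ref{lem:Compare}(2), the chains with two caps give the remaining term.
\end{proof}

\subsection{The 4-fold of Liu and Yu}

\begin{proof}[Proof of Corollary \ref{cor:Smooth}]
In \cite{LY21}, $X$ is an open toric subset of a smooth semi-projective toric Calabi-Yau 3-fold $X'$ in which $L$ is still outer. Use the coordinates of that paper, in which the leg $\tau$ of $L$ has normals $b_2=(0,1,1)$ and $b_3=(0,0,1)$. Apply our construction to $X'$, with $\sv=(1,f,0)$ and one wall above all bulk points. Then $s_\tau=\su_1$ and $a_\tau=\su_2-f\su_1$, and the brane point $q$ on $\tau$ has trivial stabilizer.

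The lattice automorphism $(\xi,\ep)\mapsto(\xi+\ep b_3,\ep)$ takes the two new normals to $(0,0,1,1)$ and $(-1,-f,1,1)$. These are the two new rays of \cite{LY21}. So $\Tot(\cO_Y(-D))$ is the union of the charts at $q$ and at the fixed points of $X$. Its invariants are obtained by keeping only the multidegrees supported on segments between these points.

Set all variables $t$ to zero in Theorem \ref{thm:Potential}. There is no annulus term, and \eqref{eqn:K} becomes
$$
K_{q,d}=\frac{(-1)^{d+1}\hbar}{2\sinh(da\hbar/2)}.
$$
With \eqref{eqn:Sign}, this gives \eqref{eqn:Smooth}. The coefficient of $\hbar^{-2}$, multiplied by $-\ep$, is \eqref{eqn:GenusZero}.
\end{proof}

\begin{remark}
Liu and Yu localize with the Calabi-Yau torus of $\tX$, which is not $\bT$, and then set $\su_4=0$. In both tori this condition cuts out $T'$. For $d>0$ the $T'$-fixed locus of the moduli space is proper, so the two restrictions to $T'$ agree. This justifies the comparison with their theorem made after Corollary \ref{cor:Smooth}.
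\end{remark}

\begin{remark}
In the same setting one can recover all open invariants without using orbifolds. Take $J$ walls above the bulk points, and keep only the charts at the fixed points of $X$ and at the brane points $q_1,\dots,q_J$ on $\tau$. This is a smooth toric Calabi-Yau 4-fold. By Theorem \ref{thm:Potential}, $P_d$ is a nonzero multiple of the power sum $\sum_j(Q^{[1;p,q_j]})^d$, where $p$ is the endpoint of $\tau$. The first $J$ power sums in $J$ variables are algebraically independent. So the unpointed invariants of this 4-fold times $\bC$ determine $N^{X,L,f}_{g,\beta,\mu}$ for all $g$, all $\beta$, and all $\mu$ with $|\mu|\le J$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACW} D. Abramovich, C. Cadman, J. Wise, \emph{Relative and orbifold Gromov-Witten invariants}, arXiv:1004.0981.

\bibitem{BS} A. Brini, Y. Schuler, \emph{Refined Gromov-Witten invariants}, arXiv:2410.00118.

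\bibitem{BGP} J. Bryan, T. Graber, R. Pandharipande, \emph{The orbifold quantum cohomology of $\bC^2/\bZ_3$ and Hurwitz-Hodge integrals}, J. Algebraic Geom. 17 (2008).

\bibitem{CLZ} L. Cassia, P. Longhi, M. Zabzine, \emph{Symplectic cuts and open/closed strings II}, arXiv:2410.10960.

\bibitem{FP} C. Faber, R. Pandharipande, \emph{Hodge integrals and Gromov-Witten theory}, Invent. Math. 139 (2000); \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann. of Math. 157 (2003).

\bibitem{FL} B. Fang, C.-C. M. Liu, \emph{Open Gromov-Witten invariants of toric Calabi-Yau 3-folds}, arXiv:1103.0693.

\bibitem{FLT} B. Fang, C.-C. M. Liu, H.-H. Tseng, \emph{Open-closed Gromov-Witten invariants of 3-dimensional Calabi-Yau smooth toric DM stacks}, arXiv:1212.6073.

\bibitem{FLYZ} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, \emph{All-genus open mirror symmetry for toric Calabi-Yau 3-orbifolds with multiple branes}, arXiv:2609.12955.

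\bibitem{FWY} H. Fan, L. Wu, F. You, \emph{Higher genus relative Gromov-Witten theory and DR-cycles}, arXiv:1907.07133.

\bibitem{GO} J. Gomis, T. Okuda, \emph{D-branes as a bubbling Calabi-Yau}, arXiv:0704.3080.

\bibitem{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{KL} S. Katz, C.-C. M. Liu, \emph{Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001).

\bibitem{LM} W. Lerche, P. Mayr, \emph{On $N=1$ mirror symmetry for open type II strings}, arXiv:hep-th/0111113.

\bibitem{LLLZ} J. Li, C.-C. M. Liu, K. Liu, J. Zhou, \emph{A mathematical theory of the topological vertex}, Geom. Topol. 13 (2009).

\bibitem{Liu} C.-C. M. Liu, \emph{Localization in Gromov-Witten theory and orbifold Gromov-Witten theory}, Handbook of Moduli, Vol. II, International Press, 2013.

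\bibitem{LY21} C.-C. M. Liu, S. Yu, \emph{Open/closed correspondence via relative/local correspondence}, arXiv:2112.04418.

\bibitem{LY22} C.-C. M. Liu, S. Yu, \emph{Orbifold open/closed correspondence and mirror symmetry}, arXiv:2210.11721.

\bibitem{Mayr} P. Mayr, \emph{$N=1$ mirror symmetry and open/closed string duality}, arXiv:hep-th/0108229.

\bibitem{Mumford} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, Arithmetic and Geometry, Vol. II, Birkh\"auser, 1983.

\bibitem{NO} N. Nekrasov, A. Okounkov, \emph{Membranes and sheaves}, Algebr. Geom. 3 (2016).

\bibitem{Schuler} Y. Schuler, \emph{Gromov-Witten invariants and membrane indices of fivefolds via the topological vertex}, arXiv:2603.24256.

\bibitem{Tseng} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem{TY} H.-H. Tseng, F. You, \emph{Higher genus relative and orbifold Gromov-Witten invariants}, arXiv:1806.11082.

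\bibitem{YZZ} S. Yu, K. Zhang, Z. Zong, \emph{Multi-component open/relative/local correspondence}, arXiv:2512.15074.

\bibitem{Zhou} B. Zhou, \emph{Open-closed duality in higher genus and winding}, arXiv:2609.05926.

\end{thebibliography}
\end{document}
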